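# A short proof of the moderate deviation principle for subgraph counts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Döring and Eichelsbacher proved a moderate deviation principle for the number of copies of a fixed graph in $G(n,p)$. We give an elementary proof, which also covers a larger range of deviations. Adding the edges of one copy to the random graph gives parallel formulas for the variance and for the derivative of the log-Laplace transform, and these can be compared term by term. In a separate section we give a short proof of the same authors' criterion for general functions of independent variables, with a necessary correction to its statement.

## 1. Introduction

Fix a graph $G$ with $k\ge2$ edges, $l\ge3$ vertices, no isolated vertices, and $a$ automorphisms. Let $W$ be the number of copies of $G$ in $G(n,p)$, where $p=p(n)\in(0,1)$. Put

$$q=1-p,\qquad \theta=p^{k-1}\sqrt{pq},\qquad K=\frac{2k}{a}(l-2)!.$$

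We write $x_n\ll y_n$ for $x_n/y_n\to0$. Implied constants may depend on $G$.

**Theorem 1.** *Suppose that $\beta_n>0$ and*

$$n^{l-1}\theta\ll\beta_n\ll n^l\theta^2. \tag{1}$$

*Then $(W-\mathbb EW)/\beta_n$ satisfies the large deviation principle with speed and rate function*

$$s_n=\frac{\beta_n^2}{\binom{n-2}{l-2}^2\binom n2\,p^{2k-1}q},\qquad I(x)=\frac{x^2}{2K^2}.$$

The main result of Döring and Eichelsbacher [DE1, Theorem 1.1] is the same conclusion for increasing sequences with

$$n^{l-1}\theta\ll\beta_n\ll n^l\theta^4. \tag{2}$$

Since $\theta\le1$, Theorem 1 contains their result, including the cases $p\to0$ and $p\to1$. For triangles with $p\le1/2$, the range (2) is nonempty when $p\gg n^{-2/15}$, whereas (1) is nonempty when $p\gg n^{-2/5}$.

### Previous work

I know of two routes to the whole range (2).

1. **Martingales.** The proof in [DE1] rests on Catoni's third-order estimate for Laplace transforms [Ca]. That estimate is proved by decomposing into martingale differences and controlling their second and third moments under a family of interpolating Gibbs measures. One then bounds the first and second differences of $W$ and uses the variance asymptotics of [NW].

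2. **Cumulants.** Féray, Méliot and Nikeghbali [FMN, Section 9] proved a bound for dependency graphs which gives $|\kappa_r(W)|\le 2^{r-1}r^{r-2}LD^{r-1}$. Here $L$ is the number of copies of $G$ in $K_n$, and each copy shares an edge with at most $D$ copies. Summing the cumulant series gives exactly the range (2). This deduction is short, but the bound requires estimating joint cumulants of every order by numbers of spanning trees, and then counting the trees. An earlier cumulant argument [DE2] covers a smaller range.

Sharper results are known in particular regimes. Goldschmidt, Griffiths and Scott [GGS] obtain finer asymptotics for fixed $p$. For the upper tail of the triangle count, Alvarado, Gonçalves de Oliveira and Griffiths [AOG] obtain the Gaussian rate throughout the non-localised regime when $\sqrt{(\log n)/n}\ll p\ll1$. This goes well beyond (1). Janson and Warnke [JW] treat lower tails in the sparse case.

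Stein's method gives Cramér-type estimates [Z, BER]. In particular, [BER, Theorem 1.5] implies the Gaussian upper bound on the upper tail in the range (1). It gives a matching lower bound only in a narrower zone, of $O(n^{1/3})$ standard deviations when $p$ is fixed.

### What is new

The contribution is Lemma 2 and its proof. The lemma replaces both Catoni's inequality and the cumulant bound. Its proof uses no martingales, second differences, higher moments, cumulants or correlation inequalities. Its error is multiplicative, which is why (2) improves to (1) at no extra cost. I have not found the lemma, or the full principle for general $G$ in the range (1), in the literature.

The ingredients are classical. Adding the edges of a copy is the standard size-bias coupling [BHJ, GR]. Size-bias couplings have been used to bound Laplace transforms from above in terms of the mean [GG] or a variance proxy [CGJ]. Splitting off the part of $W$ that is independent of a given copy comes from the proof of Janson's inequality [J]. The observation here is that the two devices together give a two-sided estimate with the exact variance.

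The only result we quote is the following case of the Gärtner–Ellis theorem [DZ, Theorem 2.3.6], which is also the last step of both routes above.

> **(GE)** Let $s_n\to\infty$ and $C>0$. If real random variables $Z_n$ satisfy $s_n^{-1}\log\mathbb Ee^{\lambda s_nZ_n}\to C\lambda^2/2$ for every $\lambda\in\mathbb R$, then $Z_n$ satisfies the large deviation principle with speed $s_n$ and good rate function $x^2/(2C)$.

Sections 2 and 3 are the complete proof of Theorem 1.

## 2. The Laplace transform

Let $R$ be a random subset of a finite set, with the elements included independently. Let $\mathcal A$ be a finite family of nonempty subsets, with repetitions allowed and counted. Sums over $A$ or $B$ run over $\mathcal A$. Put

$$W=\sum_A\mathbf 1\{A\subseteq R\},\qquad \sigma^2=\operatorname{Var}W,\qquad \psi(t)=\log\mathbb Ee^{t(W-\mathbb EW)}.$$

**Lemma 2.** *Suppose that each member of $\mathcal A$ meets at most $D$ members, itself included. Then for every real $t$,*

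$$e^{-2D|t|}\,\frac{\sigma^2t^2}{2}\le\psi(t)\le e^{2D|t|}\,\frac{\sigma^2t^2}{2}.$$

*Proof.* Write $p_A=\mathbb P(A\subseteq R)$ and $\mathbb E_tZ=\mathbb E[Ze^{tW}]/\mathbb Ee^{tW}$. Say that $x$ is *within a factor $\gamma$* of $y\ge0$ if $y/\gamma\le x\le\gamma y$.

Adding the elements of $A$ to $R$ increases $W$ by

$$Y_A=\sum_BJ_{AB},\qquad\text{where } J_{AB}=\mathbf 1\{B\subseteq R\cup A,\ B\not\subseteq R\}.$$

Only sets $B$ that meet $A$ contribute, so $0\le Y_A\le D$. By independence, conditioning on $A\subseteq R$ has the same effect as adding $A$ to $R$. Hence, for any function $g$,

$$\mathbb E[(W-\mathbb EW)g(W)]=\sum_Ap_A\,\mathbb E[g(W+Y_A)-g(W)].$$

Taking $g(w)=w$ and then $g(w)=e^{tw}$ gives, for $t\neq0$,

$$\sigma^2=\sum_Ap_A\,\mathbb EY_A,\qquad\quad \frac{\psi'(t)}{t}=\sum_Ap_A\,\mathbb E_t\,\frac{e^{tY_A}-1}{t}. \tag{3}$$

We compare these two sums in two steps.

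First, $(e^{tY_A}-1)/t=\int_0^{Y_A}e^{ty}\,dy$ is within a factor $e^{D|t|}$ of $Y_A$.

Second, $\mathbb E_tY_A$ is within a factor $e^{D|t|}$ of $\mathbb EY_A$. To see this, fix $B$, and let $W_B$ count the members of $\mathcal A$ contained in $R\setminus B$. Then $0\le W-W_B\le D$, so $e^{tW}/e^{tW_B}$ always lies between $1$ and $e^{tD}$. Also, $J_{AB}$ depends only on $R\cap B$, so it is independent of $W_B$. Therefore

$$\mathbb E_tJ_{AB}=\frac{\mathbb E[J_{AB}e^{tW}]}{\mathbb Ee^{tW}}\quad\text{is within a factor }e^{D|t|}\text{ of}\quad\frac{\mathbb E[J_{AB}e^{tW_B}]}{\mathbb Ee^{tW_B}}=\mathbb EJ_{AB}.$$

Summing over $B$ proves the second step.

By (3), $\psi'(t)/t$ is therefore within a factor $e^{2D|t|}$ of $\sigma^2$ for every $t\ne0$. Since $\psi(0)=0$, integration proves the lemma. ∎

## 3. Proof of Theorem 1

Let $R$ be the edge set of $G(n,p)$, and let $\mathcal A$ consist of the edge sets of the $\binom nl l!/a$ copies of $G$ in $K_n$. By symmetry, each edge of $K_n$ lies in

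$$m=\frac{k|\mathcal A|}{\binom n2}=K\binom{n-2}{l-2}$$

copies. So Lemma 2 applies with $D=km=O(n^{l-2})$. Put

$$v=\binom n2m^2\theta^2\asymp n^{2l-2}\theta^2 .$$

Then $s_n=K^2\beta_n^2/v$, which tends to infinity by (1).

We check that $\sigma^2\sim v$. Write $j=|A\cap B|$. Counting by the shared edge gives $\sum_{A,B}j=\binom n2m^2$. Thus

$$\sigma^2=\sum_{A,B}p^{2k-j}(1-p^j),\qquad v=\sum_{A,B}j\,p^{2k-1}q.$$

The summands agree when $j\le1$. When $j\ge2$, both lie in $[0,kp^kq]$, and the two copies share at least three vertices. There are $O(n^{2l-3})$ such pairs. Hence

$$\Big|\frac{\sigma^2}{v}-1\Big|=O\Big(\frac{n^{2l-3}p^kq}{n^{2l-2}p^{2k-1}q}\Big)=O\Big(\frac1{np^{k-1}}\Big)\longrightarrow0,$$

because (1) forces $np^{k-1}\ge n\theta\to\infty$.

Now fix $\lambda\in\mathbb R$ and take $t=\lambda s_n/\beta_n=\lambda K^2\beta_n/v$. By (1),

$$D|t|=O\Big(\frac{|\lambda|\beta_n}{n^l\theta^2}\Big)\longrightarrow0.$$

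Lemma 2 gives

$$\frac1{s_n}\log\mathbb E\exp\Big(\lambda s_n\frac{W-\mathbb EW}{\beta_n}\Big)=\frac{\psi(t)}{s_n}=(1+o(1))\,\frac{K^2\lambda^2}{2}\cdot\frac{\sigma^2}{v}\longrightarrow\frac{K^2\lambda^2}{2}.$$

The theorem follows from (GE). ∎

## 4. Traces of Bernoulli matrices

The same lemma gives the matrix form of the theorem.

**Corollary 3.** *Let $M$ be the adjacency matrix of $G(n,p)$ and let $k\ge3$. Assume (1) with $l=k$. Then*

$$\frac{\operatorname{Tr}M^k-\mathbb E\operatorname{Tr}M^k}{2k\beta_n}$$

*satisfies the large deviation principle with speed $s_n$ and rate function $x^2/\big(2((k-2)!)^2\big)$.*

In [DE1, Theorem 1.5] the denominator is printed as $2\beta_n$. It should be $2k\beta_n$, since each $k$-cycle gives $2k$ closed walks.

*Proof.* The trace is a count as in Section 2, with one edge set for each closed $k$-step walk in $K_n$. Each edge lies in at most $2kn^{k-2}$ such walks, so we may take $D=2k^2n^{k-2}$.

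Write $\operatorname{Tr}M^k=2kW+U$, where $W$ counts $k$-cycles and $U$ counts closed walks on at most $k-1$ vertices. There are $O(n^{2k-4})$ pairs of walks of the latter kind that share an edge, and each pair has covariance at most $kpq$. Thus

$$\operatorname{Var}U=O(n^{2k-4}pq)=O\big(v/(np^{k-1})^2\big)=o(v).$$

The triangle inequality in $L^2$ gives $\operatorname{Var}(\operatorname{Tr}M^k)\sim4k^2v$. Apply Lemma 2 to the trace at $t=\lambda s_n/(2k\beta_n)$ and conclude as in Section 3. Here $a=2k$, so $K=(k-2)!$. ∎

## 5. General functions of independent variables

Döring and Eichelsbacher deduce their subgraph theorem from a general criterion [DE1, Theorem 1.9], which they also use for $U$-statistics. We did not need that criterion, but it too has a short direct proof. The inequality below is of Catoni's type [Ca], and I claim no novelty for its statement. The proof uses a single covariance identity, in the spirit of Chatterjee [Ch1, Ch2].

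Let $X=(X_1,\dots,X_N)$ have independent coordinates, and let $f=f(X)$ be bounded and measurable. Let $\Delta_i$ denote the difference caused by replacing the $i$-th coordinate. Let $\|\cdot\|$ denote the supremum norm over all arguments and replacement values. Put

$$c_i=c_{ii}=\|\Delta_if\|,\qquad c_{ij}=\|\Delta_i\Delta_jf\|\quad(i\ne j),\qquad \rho=\sum_{i,j}c_ic_jc_{ij}.$$

**Theorem 4.** *For every real $t$,*

$$\Big|\log\mathbb Ee^{t(f-\mathbb Ef)}-\frac{t^2}2\operatorname{Var}f\Big|\le\rho|t|^3. \tag{4}$$

*Consequently, let $f_n$ be a sequence of such functions, and let $s_n,\beta_n>0$ satisfy*

$$s_n\to\infty,\qquad \frac{s_n}{\beta_n^2}\operatorname{Var}f_n\to C>0,\qquad \frac{s_n^2}{\beta_n^3}\rho_n\to0.$$

*Then $(f_n-\mathbb Ef_n)/\beta_n$ satisfies the large deviation principle with speed $s_n$ and rate function $x^2/(2C)$.*

*Proof.* Define $\psi$ and $\mathbb E_t$ as in Section 2, with $f$ in place of $W$. Let $X^{(i)}$ be $X$ with $X_i$ replaced by an independent copy, and let $P_i$ denote integration over $X_i$. For bounded $h$, put

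$$h_i=\mathbb E[h-P_ih\mid X_1,\dots,X_i].$$

Then $\sum_ih_i=h-\mathbb Eh$ by telescoping, $P_ih_i=0$, and $|h_i|\le\|\Delta_ih\|$. For bounded $g$, the variable $g(X^{(i)})$ does not involve $X_i$. Hence

$$\operatorname{Cov}(h,g)=\sum_i\mathbb E\big[h_i\,\big(g(X)-g(X^{(i)})\big)\big]. \tag{5}$$

Put $T=\sum_if_i\,(f-P_if)$. Taking $h=g=f$ in (5) gives $\mathbb ET=\operatorname{Var}f$.

Next take $g=e^{tf}$, and write $u=tf(X)$ and $w=tf(X^{(i)})$. These have the same law, and $|u-w|\le|t|c_i$. By convexity and by Taylor's theorem, respectively,

$$|e^u-e^w|\le|u-w|\,\frac{e^u+e^w}2,\qquad |e^u-e^w-(u-w)e^u|\le(u-w)^2\,\frac{e^u+e^w}2.$$

Use the first inequality in (5) with $h=T$, and the second with $h=f$. Dividing by $\mathbb Ee^{tf}$ gives

$$|\mathbb E_tT-\mathbb ET|\le|t|\sum_jc_j\|\Delta_jT\|,\qquad |\psi'(t)-t\,\mathbb E_tT|\le t^2\sum_ic_i^3. \tag{6}$$

The function $f-P_if$ is bounded by $c_i$ and changes by at most $c_{ij}$ when coordinate $j$ is replaced. The same holds for $f_i$, which is obtained from it by integrating out coordinates. Therefore $\|\Delta_jT\|\le2\sum_ic_ic_{ij}$. Since $\sum_ic_i^3\le\rho$, (6) yields

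$$|\psi'(t)-t\operatorname{Var}f|\le3\rho t^2.$$

Integration gives (4). For the last assertion, take $t=\lambda s_n/\beta_n$ in (4), divide by $s_n$, and apply (GE). ∎

### Comparison with the printed criterion

We read the differences in [DE1, Theorem 1.9] as supremum norms, as its proof requires and its applications do. That theorem then has, in place of $\rho$, the quantity

$$d=\frac13\sum_ic_i^3+\frac14\sum_{j<i}c_i^2c_{ij}.$$

If $c_1\le\dots\le c_N$, then $\rho\le8d$, and Theorem 4 gives the printed criterion. This ordering is automatic when all the $c_i$ are equal, as they are for symmetric statistics and subgraph counts. In general it can be arranged by numbering the coordinates before computing $d$.

For an arbitrary numbering, the printed criterion is false. Let the $X_i$ be independent uniform signs, and put

$$H=\sum_{i=1}^n\frac1i,\qquad w_i=(iH)^{-1/2},\qquad f=\sin\Big(\sum_{i=1}^nw_iX_i\Big).$$

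Then $c_i\le2w_i$ and $c_{ij}\le4w_iw_j$ for $i\neq j$. Also $\sum_{j<i}w_j\le2\sqrt{i/H}$. Hence

$$d\le\frac83H^{-3/2}\sum_ii^{-3/2}+8H^{-2}\sum_i\frac1i=O(1/H).$$

By symmetry $\mathbb Ef=0$. Since $\sum_iw_i^2=1$ and $\max_iw_i\to0$,

$$\operatorname{Var}f=\frac12\Big(1-\prod_i\cos2w_i\Big)\longrightarrow\frac{1-e^{-2}}2.$$

So the printed hypotheses hold with speed $s_n=H$ and scale $\beta_n=\sqrt H$. They hold also if the differences are evaluated pointwise, since that only decreases $d$. But $|f|\le1$, so $\mathbb P(f/\beta_n>1)=0$ for every $n$, and the large deviation lower bound fails. This does not affect the validity of the subgraph theorem in [DE1].
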